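\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Tutte barriers and $\{1,4\}$-factors in 5-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\{1,4\}$-factor of a graph is a spanning subgraph whose degrees all lie in $\{1,4\}$.
We prove that every 5-regular graph has a $\{1,4\}$-factor.
This settles the last open case of a conjecture of Akbari and Kano for $\{1,r-1\}$-factors of $r$-regular graphs, and it proves the conjecture of Akbari, Rahmati and Zare that every 5-regular graph has a zero-sum 3-magic labeling.
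By known examples, the corresponding statement fails for every degree $r\geq 6$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let us first fix notation; for standard terms we follow \cite{Diestel}.
Our graphs are finite and undirected, and they may have loops and parallel edges.
A loop contributes 2 to the degree of its end.
For disjoint vertex sets $X$ and $Y$, the number of edges between them is $e(X,Y)$.
The subgraph induced by $X$ is $G[X]$, and $\partial X$ is the set of edges with exactly one end in $X$.
For a function $f$ on the vertices we put $f(X)=\sum_{v\in X}f(v)$.
The symbol $[\,\cdot\,]$ equals 1 if the enclosed statement is true and 0 otherwise.

An {\it $\{a,b\}$-factor} is a spanning subgraph in which each degree is $a$ or $b$.
We identify a spanning subgraph with its edge set.
In an $r$-regular graph, the complement of a $\{t,r-t\}$-factor is again a $\{t,r-t\}$-factor.

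Regular graphs of even degree have 2-factors by Petersen's theorem, whereas a regular graph of odd degree need not have any nontrivial regular factor.
Akbari and Kano proposed that two complementary degrees are always enough.

\begin{cnj}[\cite{AK}, 2014]\label{cnj:AK}
If $r$ is odd and $0<t<r/2$, then every $r$-regular graph has a $\{t,r-t\}$-factor.
\end{cnj}

They proved this for $r\geq 5$ when $t$ is even or $t\geq r/3$.
The case $r=3$ is due to Tutte \cite{Tutte}.
In the opposite direction, Axenovich and Rollin obtained the following.

\begin{thm}[\cite{AR}, 2015]\label{thm:AR}
Let $t$ be an odd positive integer.
If $r$ is even or $r\geq (t+1)(t+2)$, then some $r$-regular graph has no $\{t,r-t\}$-factor.
\end{thm}

The smallest case that these results leave open is $r=5$, $t=1$, and it is the only one with $t=1$.
It was singled out as an open problem in \cite{AR} and stated as a separate conjecture by Bernshteyn, Khormali, Martin, Rollin, Rorabaugh, Shan and Uzzell.

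\begin{cnj}[\cite{Bernshteyn}, 2016]\label{cnj:five}
Every $5$-regular graph has a $\{1,4\}$-factor.
\end{cnj}

An equivalent conjecture had been made by Akbari, Rahmati and Zare \cite{ARZ}: the edges of every 5-regular graph can be labeled with nonzero elements of $\mathbb{Z}_3$ so that the labels at each vertex sum to zero.
Such a labeling is called a {\it zero-sum $3$-magic labeling}.

Conjecture \ref{cnj:five} is immediate for graphs with a perfect matching, and hence for 4-edge-connected graphs.
The paper \cite{Bernshteyn} gives a number of conditions that a smallest counterexample must satisfy.
Axenovich and Rollin report that at least two incomplete proofs have been circulated.
For instance, the argument in \cite{DW} rests on the assertion that every 5-regular graph has a perfect matching, which is false (see Section \ref{sec:ex}).
Our main result confirms the conjecture.

\begin{thm}\label{thm:main}
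Every $5$-regular graph, with loops and parallel edges allowed, has a $\{1,4\}$-factor.
\end{thm}

Together with the results above, this shows that for $r\geq 3$ every $r$-regular graph has a $\{1,r-1\}$-factor if and only if $r\in\{3,5\}$.
Theorem \ref{thm:main} also answers the question of \cite{Bernshteyn} whether every 5-regular graph has an edge coloring in which each vertex sees one color four times and another color once.

A vertex coloring of a hypergraph is {\it conflict-free} if in each hyperedge some color occurs exactly once.
Pach and Tardos \cite{PT} showed that $\Delta+1$ colors suffice for maximum degree $\Delta$.
Axenovich and Rollin \cite{AR} asked whether $\Delta$ colors suffice for $r$-uniform hypergraphs with $r,\Delta\geq3$, which they settled for $r\leq 4$.
They also left open the case $(r,\Delta)=(5,2)$.
We settle both questions for $r=5$.

\begin{cor}\label{cor:main}
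Each of the following holds.
\begin{enumerate}[$(i)$]
\item Every $5$-regular graph has a zero-sum $3$-magic labeling.
\item For $\Delta\geq 2$, every $5$-uniform hypergraph of maximum degree at most $\Delta$ has a conflict-free coloring with $\Delta$ colors.
\end{enumerate}
\end{cor}

Our use of an extremal barrier parallels Sanka's work on 2-factors in tough graphs \cite{Sanka}, which builds on the extremal Tutte pairs of Kanno and Shan \cite{KS}.
There one fixes an extremal barrier to the factor, sorts the odd components by the number of edges they send to the barrier, and counts until a forbidden configuration appears.
No Tutte-type criterion is available for $\{1,4\}$-factors.
We therefore start from a barrier to perfect matchings and enlarge the class of barriers, so that the role of a component may be played by any vertex set that behaves like one.
In an extremal barrier of this kind, no vertex can have its degree switched from 1 to 4.
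A count, in which regularity takes the place of toughness, shows that such a vertex must exist.

Section \ref{sec:pre} collects the matching theorems that we use, excludes some bipartite configurations from a smallest counterexample, and introduces the extremal barrier.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.
Section \ref{sec:ex} contains examples and the proof of Corollary \ref{cor:main}.

\section{Matching theorems and related lemmas}\label{sec:pre}

We use Hall's theorem, K\"onig's theorem that a regular bipartite graph decomposes into perfect matchings, and the two results below.
A graph is {\it factor-critical} if deleting any one vertex leaves a graph with a perfect matching.

\begin{thm}[Gallai and Edmonds; see \cite{Diestel}, Theorem 2.2.3]\label{thm:GE}
Every graph $G$ has a vertex set $S$ such that all components of $G-S$ are factor-critical and some matching joins the vertices of $S$ to pairwise distinct components of $G-S$.
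\end{thm}

\begin{thm}[Ore; see \cite{LP}]\label{thm:Ore}
Let $H$ be a bipartite graph with parts $A$ and $B$, and let $f:V(H)\to\mathbb{Z}$ satisfy $f(A)=f(B)$.
Then $H$ has a spanning subgraph with degree $f(v)$ at each vertex $v$ if and only if
\[f(W\cap B)-f(W\cap A)\leq e(W\cap B,A\setminus W)\quad\text{for all } W\subset V(H).\]
\end{thm}

We need not assume $f\geq 0$ here, since this follows by taking $W=\{v\}$ for $v\in A$ and $W=V(H)\setminus\{v\}$ for $v\in B$.

From now until the end of Section \ref{sec:proof}, $G$ is a 5-regular graph without a $\{1,4\}$-factor, chosen with as few vertices as possible.

\begin{defn}
A set $X\subset V(G)$ {\it accepts} a set $P\subset\partial X$ if there is $F\subset E(G[X])$ such that every vertex of $X$ has degree 1 or 4 in $F\cup P$.
\end{defn}

Replacing $F$ by its complement shows that
\begin{equation}\label{eq:compl}
X\text{ accepts }P\quad\text{if and only if}\quad X\text{ accepts }\partial X\setminus P.
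\end{equation}
The next lemma is a reduction of the kind used in \cite{Bernshteyn} for small cuts and multiple edges.

\begin{lem}\label{lem:replace}
Let $X\neq\emptyset$, and let $\partial X$ be partitioned into pairs and a set $Q$ with $|Q|\in\{0,3,5\}$.
If $Q\neq\emptyset$, assume that $|X|\geq 2$.
Then $X$ fails to accept some set $P_1\cup P_2$, where $P_1$ is a union of pairs, $P_2\subset Q$, and $|P_2|\in\{1,|Q|-1\}$ if $Q\neq\emptyset$.

In particular, if $|\partial X|\in\{3,5\}$ and $X$ accepts every single edge of $\partial X$, then $|X|=1$.
\end{lem}
\begin{proof}
Delete $X$, and for each pair join the two ends outside $X$ by a new edge.
If $Q\neq\emptyset$, attach the edges of $Q$ to one new vertex, and put a loop at this vertex if $|Q|=3$.
The resulting graph is 5-regular and smaller than $G$, so it has a $\{1,4\}$-factor.
This factor shows that $V(G)\setminus X$ accepts a set $P_1\cup P_2$ of the stated form.
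If $X$ accepted the same set, then $G$ would have a $\{1,4\}$-factor.
The last assertion follows by taking $Q=\partial X$ and using (\ref{eq:compl}).
\end{proof}

\begin{defn}
A {\it piece} is a nonempty set $X\subset V(G)$ with a partition into two parts $A$ and $B$, possibly empty, such that every edge of $G[X]$ joins $A$ to $B$, except for at most one loop at a vertex of $B$.
Its {\it type} is $(a,b,\ell)$, where $a$ and $b$ count the edges of $\partial X$ with an end in $A$ and in $B$, respectively, and $\ell$ counts the loops.
We put $\rho(X)=|A|-|B|+b$.
\end{defn}

Counting degrees in $A$ and in $B$ gives
\begin{equation}\label{eq:piece}
5(|A|-|B|)=a-b-2\ell \qquad\text{and}\qquad 5\rho(X)=a+4b-2\ell.
\end{equation}
Each nonempty $W\subset X$ is a piece with parts $W\cap A$ and $W\cap B$.
We call a piece {\it trivial} if $|A|=1$ and $B=\emptyset$; a trivial piece has $\rho=1$.
Our aim is to show that every other piece has $\rho\geq2$.

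\begin{lem}\label{lem:balanced}
No piece has $|A|=|B|$ and $a\leq 3$.
\end{lem}
\begin{proof}
Let $X$ be such a piece, so that $a=b+2\ell$.
Take $G[X]$ without its loop, and add two new vertices $u$ and $u'$.
Attach to $u$ the edges of $\partial X$ at $A$, and attach to $u'$ those at $B$.
If $\ell=1$, join $u'$ to the end of the loop by two further edges.
Finally, join $u$ and $u'$ by $5-a$ edges.
This graph is bipartite and 5-regular, so it decomposes into five perfect matchings.

A matching that contains an edge $uu'$ shows that $X$ accepts $\emptyset$.
Each edge $g\in\partial X$ at $B$ lies in one of the matchings, together with an edge $g'\in\partial X$ at $A$, and so $X$ accepts $\{g,g'\}$.
These $b$ pairs are disjoint.
If $\ell=0$, they partition $\partial X$ and $b\leq3$.
If $\ell=1$, then $b\leq 1$, and we take the two remaining edges as one more pair.
In both cases, every union of pairs is $\emptyset$, a pair $\{g,g'\}$, or the complement of one of these.
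By (\ref{eq:compl}), $X$ accepts all these unions, contrary to Lemma \ref{lem:replace}.
\end{proof}

\begin{lem}\label{lem:rho}
A piece with $\rho\leq 1$ is trivial or has type $(7,0,1)$.
\end{lem}
\begin{proof}
Let $X$ be such a piece.
By (\ref{eq:piece}) we have $\rho(X)\geq0$.
If $\rho(X)=0$, then $b=0$ and $a=2\ell$.
If $\rho(X)=1$ and $b\geq1$, then $b=1$ and $a=1+2\ell$.
In both cases $|A|=|B|$ and $a\leq 3$, contrary to Lemma \ref{lem:balanced}.
So the type is $(5,0,0)$ or $(7,0,1)$.
In the first case, attaching $\partial X$ to one new vertex turns $G[X]$ into a 5-regular bipartite graph.
By K\"onig's theorem, $X$ accepts every single edge of $\partial X$, and so $X$ is trivial by Lemma \ref{lem:replace}.
\end{proof}

\begin{lem}\label{lem:sixone}
No piece has type $(6,1,0)$.
\end{lem}
\begin{proof}
Let $X$ be such a piece, with boundary edges $e_1,\ldots,e_6$ at $A$ and $g$ at $B$.
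Then $|A|=|B|+1$ and $|X|\geq 3$.

Let $P=\{e_i\}$ or $P=\{g,e_i,e_j\}$ with $i\neq j$, and let $p(v)$ be the number of edges of $P$ at $v$.
By Theorem \ref{thm:Ore} with $f=1-p$, the set $X$ accepts $P$ provided that every nonempty $W\subset X$ satisfies
\[p(W\cap A)-p(W\cap B)+[\,g\text{ has an end in }W\,]\leq\rho(W).\]
The left side is at most 2.
By Lemma \ref{lem:rho}, the inequality can fail only if $W$ is a single vertex of $A$ incident with two edges of $P$.
Hence $X$ accepts each $\{e_i\}$, and it accepts $\{g,e_i,e_j\}$ whenever $e_i$ and $e_j$ have different ends in $A$.

Fix $i$, and apply Lemma \ref{lem:replace} with the pair $\{g,e_i\}$ and with $Q$ consisting of the other five edges.
By (\ref{eq:compl}), there is $j\neq i$ such that $X$ does not accept $\{g,e_i,e_j\}$.
Thus $e_i$ and $e_j$ have the same end in $A$.
No vertex $v\in A$ is incident with three of the edges $e_i$, because $X\setminus\{v\}$ would contradict Lemma \ref{lem:balanced}.
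So $e_1,\ldots,e_6$ form three pairs, each with a common end in $A$, and $X$ accepts none of these pairs together with $g$.

Form a graph from $G[X]$ by putting a loop at each of the three common ends and attaching $g$ to a new vertex with two loops.
Since $|\partial X|=7$, at least two vertices of $G$ lie outside $X$, so this 5-regular graph is smaller than $G$.
It therefore has a $\{1,4\}$-factor, and by taking the complement we may assume that the factor contains $g$.
Suppose that it contains exactly $t$ of the three loops at $A$.
All its degrees are congruent to 1 modulo 3, so comparing the degree sums over $A$ and $B$ gives
\[2t-1\equiv |A|-|B|=1 \pmod 3.\]
Hence $t=1$.
Then $X$ accepts one of the three pairs together with $g$, a contradiction.
\end{proof}

\begin{lem}\label{lem:piece}
Every nontrivial piece has $\rho\geq2$.
\end{lem}
\begin{proof}
Otherwise, by Lemma \ref{lem:rho}, there is a piece of type $(7,0,1)$.
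Choose such a piece $X$ with $|X|$ minimum, and let $c$ be the end of its loop.
Then $|A|=|B|+1$, and every nonempty proper subset $W$ of $X$ is trivial or has $\rho(W)\geq2$.
Moreover,
\[\rho(W)=|W\cap A|-|W\cap B|+e(W\cap B,A\setminus W),\]
so $\rho$ is submodular on the subsets of $X$.

We apply Theorem \ref{thm:Ore} to $G[X]$ without its loop.
For $P\subset\partial X$, let $p(v)$ again count the edges of $P$ at $v$.
If $|P|=1$, then the condition for $f=1-p$ reads $p(W)\leq\rho(W)$, which holds.
So $X$ accepts every single edge.

Let $e_1,e_2\in\partial X$ be distinct, and let $y$ be the end of $e_1$ in $A$.
By Lemma \ref{lem:replace} with the pair $\{e_1,e_2\}$, and by (\ref{eq:compl}), there is a third edge $e$ such that $X$ does not accept $P=\{e_1,e_2,e\}$.
Put
\[f(v)=1-p(v)+3[v=y]+[v=c].\]
Then $f(A)=f(B)$.
A subgraph with degrees $f$, together with $P$ and the loop, would give degree 4 to $y$ and $c$ and degree 1 to the other vertices of $X$.
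So no such subgraph exists, and by Theorem \ref{thm:Ore} some nonempty $W\subset X$ satisfies
\[p(W)+[c\in W]-3[y\in W]>\rho(W).\]
Since $\rho(W)\geq1$, we have $y\notin W$.
It follows that $W$ contains the ends of both $e_2$ and $e$, and that either $W$ is trivial, or $c\in W$ and $\rho(W)=2$.
In particular, $e_1$ and $e_2$ have different ends in $A$.
As $e_1$ and $e_2$ were arbitrary, the seven edges of $\partial X$ have distinct ends in $A$, and so $W$ is never trivial.

Now fix $e_1$ and let $e_2$ vary.
We obtain six sets $W$ with $c\in W$, $y\notin W$ and $\rho(W)=2$.
Every proper subset of $X$ containing $c$ has $\rho\geq 2$.
By submodularity, the union $W^*$ of the six sets therefore has $\rho(W^*)=2$.

Let $X'=X\setminus W^*$, with parts $A'$ and $B'$, and let $\beta=e(W^*\cap B,A')$.
The piece $X'$ contains $y$ and has no loop, and $e_1$ is the only edge of $\partial X$ at $X'$.
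Also $|A'|-|B'|=1-(2-\beta)=\beta-1$.
By (\ref{eq:piece}), its type is $(1+\beta,\,6-4\beta,\,0)$, so $\beta\leq 1$.
If $\beta=1$, this contradicts Lemma \ref{lem:balanced}.
If $\beta=0$, we exchange the roles of $A'$ and $B'$ and contradict Lemma \ref{lem:sixone}.
\end{proof}

We now define our barriers.

\begin{defn}
A {\it frame} is a triple $(S,\cC,M)$, where $S\subset V(G)$, $\cC$ is a partition of $V(G)\setminus S$, and $M\subset\partial S$ contains exactly one edge at each vertex of $S$, such that every $C\in\cC$ has the following properties.
\begin{enumerate}
\item[(F1)] $C$ accepts every nonempty subset of $M\cap\partial C$.
\item[(F2)] If $C$ does not accept $\emptyset$, then $\partial C\subset\partial S$, $C$ accepts every single edge of $\partial C$, and either $|\partial C|\in\{3,5\}$ or $|\partial C|\geq7$.
\end{enumerate}
A member $C\in\cC$ is {\it needy} if it does not accept $\emptyset$.
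It is {\it exposed} if it is needy and $M\cap\partial C=\emptyset$.
\end{defn}

Theorem \ref{thm:GE} provides a frame.
Indeed, a factor-critical component $C$ accepts every single edge, and $|\partial C|$ is odd because $|C|$ is odd.
If $|\partial C|=1$, then $C$ accepts $\emptyset$ by (\ref{eq:compl}).

Every frame has an exposed member.
Otherwise each $C\in\cC$ would accept $M\cap\partial C$, and $M$ would extend to a $\{1,4\}$-factor of $G$.
In particular, $S\neq\emptyset$.
By analogy with the special Tutte pairs of \cite{Sanka}, we call a frame {\it special} if
\begin{enumerate}[(a)]
\item $|S|$ is as small as possible, and
\item among the frames satisfying (a), it has the fewest exposed members.
\end{enumerate}

\begin{lem}\label{lem:surplus}
In a special frame $(S,\cC,M)$, every nonempty set $Z\subset S$ is adjacent to at least $|Z|+1$ needy members of $\cC$.
\end{lem}
\begin{proof}
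Draw an arc from a needy member $C$ to a member $C'$ if some $y\in S$ is adjacent to $C$ and the edge of $M$ at $y$ ends in $C'$.
We say that $y$ {\it witnesses} the arc.
Let $\cR$ be the set of members reachable from exposed members, including the exposed members themselves.

We first show that every member of $\cR$ is needy and meets at most one edge of $M$.
If not, take a shortest directed path $C_0C_1\cdots C_t$ from an exposed member to a member violating this, and let $y_i$ witness the arc $C_{i-1}C_i$.
For each $i$, replace the edge of $M$ at $y_i$ by an edge from $y_i$ to $C_{i-1}$.
Now each of $C_0,\ldots,C_{t-1}$ meets exactly one edge of $M$, while $C_t$ has lost one edge and has not become exposed.
This is a frame with fewer exposed members, contrary to (b).

Let $S'$ be the set of vertices of $S$ adjacent to members of $\cR$.
The edges of $M$ at $S'$ end in members of $\cR$, and those at $S\setminus S'$ end in members outside $\cR$.
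No member outside $\cR$ is exposed.
Hence the union $C^*$ of $S\setminus S'$ and all members outside $\cR$ accepts $\emptyset$.
The set $S'$, the partition $\cR\cup\{C^*\}$ (with $C^*$ omitted if it is empty), and the edges of $M$ at $S'$ thus form a frame.
By (a), $S'=S$.

Consequently, the edges of $M$ at $Z$ end in $|Z|$ distinct members of $\cR$.
Among these, choose $C$ closest to the exposed members, and let $C'$ precede $C$ on a shortest path from an exposed member.
The arc $C'C$ is witnessed by a vertex of $Z$, since $C$ meets only one edge of $M$.
So $C'$ is a further needy member adjacent to $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a special frame $(S,\cC,M)$ of the smallest counterexample $G$.
We call a needy member $C$ {\it small} if $|\partial C|=3$, and {\it big} otherwise.
By Lemma \ref{lem:replace}, a small member is a single vertex with one loop, which we call a {\it small vertex}.
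It accepts any one or two of its three boundary edges.
Likewise, a big member is either a single vertex without loops or has at least seven boundary edges.

\begin{defn}
A vertex $y\in S$ is {\it switchable} if there is a set $M^*$ of edges between $S$ and the needy members such that
\begin{itemize}
\item $M^*$ has four edges at $y$ and exactly one edge at each other vertex of $S$, and
\item $M^*$ has at most one edge at each big member and at most two edges at each small member.
\end{itemize}
\end{defn}

\begin{cla}\label{cla:switch}
No vertex of $S$ is switchable.
\end{cla}
\begin{proof}
Suppose that $y$ is switchable by means of $M^*$.
Note that each needy member $C$ accepts every nonempty subset of $M^*\cap\partial C$.
Let $e_1,\ldots,e_4$ be the edges of $M^*$ at $y$, ending in the members $C_1,\ldots,C_4$, and let $e_5$ be the fifth edge at $y$.
The vertex $y$ has no loop, so by Lemma \ref{lem:balanced} it is joined to each small vertex by at most one edge.
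Hence $C_1,\ldots,C_4$ are distinct.

Put $S'=S\setminus\{y\}$ and $M'=M^*\setminus\{e_1,\ldots,e_4\}$.
Let $C^*$ be the union of $\{y\}$ and all needy members adjacent to $y$, and let $\cC'$ consist of $C^*$ and the remaining members of $\cC$.
We show that $(S',\cC',M')$ is a frame, which contradicts (a).
The remaining members clearly satisfy (F1) and (F2), so we only need to check $C^*$.

Suppose first that $C^*=\{y\}\cup C_1\cup\cdots\cup C_4$.
Using the edges $e_1,\ldots,e_4$, we see that $C^*$ accepts every subset of $M'\cap\partial C^*$, including $\emptyset$.
So (F1) and (F2) hold.

Otherwise $e_5$ ends in a fifth needy member $C_5$.
Then $\partial C^*\subset\partial S'$ and
\[|\partial C^*|=\sum_{i=1}^5(|\partial C_i|-1)\geq10.\]
Let $P$ be a single edge of $\partial C^*$ or a nonempty subset of $M'\cap\partial C^*$.
Choose $j$ with $P\cap\partial C_j\neq\emptyset$, taking $j=5$ if possible, and add to $P$ the four edges $e_i$ with $i\neq j$.
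Then $y$ has degree 4, and each $C_i$ receives either a single edge or a nonempty subset of $M^*$.
Thus $C^*$ accepts $P$, and again (F1) and (F2) hold.
\end{proof}

To express Claim \ref{cla:switch} as a Hall-type condition, we introduce a weighted incidence structure.
Its {\it nodes} are the vertices of $S$ and the small vertices.
Its {\it points} are the big members and the non-loop edges at small vertices; the latter are called {\it edge-points}.
The weight between a node and a point is defined as follows:
\begin{itemize}
\item $w(y,C)=e(\{y\},C)$ for $y\in S$ and a big member $C$;
\item $w(y,e)=1$ and $w(c,e)=4$ for an edge $e$ joining $y\in S$ to a small vertex $c$;
\item all other weights are 0.
\end{itemize}
We extend $w$ additively to sets of points.
Every edge between $S$ and a needy member {\it corresponds} to one point: to that member if it is big, and to the edge itself otherwise.
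Let $N(v)$ be the set of points with positive weight to the node $v$.
By Lemma \ref{lem:surplus}, $N(v)\neq\emptyset$.

We define the {\it excess} $\eps$ of nodes and points so that
\begin{itemize}
\item a node $y\in S$ has total weight $5-\eps(y)$;
\item a small node $c$ has $\eps(c)=0$ (its total weight is 12);
\item a point $q$ has total weight $5+\eps(q)$.
\end{itemize}
All excesses are nonnegative.
For $y\in S$, the number $\eps(y)$ counts the edges at $y$ that do not go to needy members, with loops counted twice.
A point has excess 0 if it is an edge-point or a single vertex, and excess at least 2 otherwise.

For a set $K$ of points, put
\[\sigma(K)=|K|-|\{v \mid v\text{ is a node and }N(v)\subset K\}|,\]
and let $s(K)$ be the number of small nodes $c$ with $N(c)\subset K$.
The function $\sigma$ is submodular.

\begin{cla}\label{cla:sigma}
Each of the following holds.
\begin{enumerate}[$(i)$]
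\item Every nonempty set $K$ of points satisfies $\sigma(K)\geq 1+s(K)$.
\item For every node $v$ there is a set $K\supset N(v)$ with $\sigma(K)\leq2$.
\end{enumerate}
\end{cla}
\begin{proof}
For $(i)$, let $Z=\{y\in S\mid N(y)\subset K\}$.
At least $|Z|+1$ needy members contribute a point to $K$.
This follows from Lemma \ref{lem:surplus} if $Z\neq\emptyset$, and from $K\neq\emptyset$ otherwise.
Of these members, $s(K)$ contribute three points each.
Hence $|K|\geq|Z|+1+2s(K)$, which gives $(i)$.

For $(ii)$, we may take $K=N(v)$ if $v$ is small.
Suppose that $(ii)$ fails for $y\in S$.
Then for every set $Z$ of nodes, $\bigcup_{v\in Z}N(v)$ has at least $|Z|$ points, and it has at least $|Z|+3$ points if $y\in Z$.
By Hall's theorem we can assign four points of $N(y)$ to $y$, and one point of $N(v)$ to each other node $v$, using no point twice.
For each point assigned to a vertex of $S$, select an edge at that vertex corresponding to the point.
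Each big member meets at most one selected edge.
Each small vertex meets at most two, since one of its three points is assigned to itself.
Thus $y$ is switchable, contrary to Claim \ref{cla:switch}.
\end{proof}

We next consider the maximal sets with $\sigma=1$ and with $\sigma=2$, in analogy with the flats of ranks one and two of a matroid.
An {\it atom} is a maximal set of points with $\sigma=1$.
By Claim \ref{cla:sigma}$(i)$, every single point has $\sigma=1$, and by submodularity the union of two intersecting sets with $\sigma=1$ has $\sigma=1$.
So the atoms partition the points.

A node $v$ is an {\it inner node} of an atom $\alpha$ if $N(v)\subset\alpha$, and it is {\it outer} if there is no such atom.
An atom $\alpha$ has exactly $|\alpha|-1$ inner nodes, and they lie in $S$ by Claim \ref{cla:sigma}$(i)$.
Let $\eps(\alpha)$ be the sum of the excesses of the points and the inner nodes of $\alpha$.
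Subtracting the total weight of the inner nodes from that of the points, we get
\begin{equation}\label{eq:atom}
\sum_{v\text{ outer}}w(v,\alpha)=5+\eps(\alpha).
\end{equation}

If $v$ is outer, then every $K\supset N(v)$ has $\sigma(K)\geq2$.
By Claim \ref{cla:sigma}$(ii)$ and submodularity, there is a unique largest set $L(v)\supset N(v)$ with $\sigma(L(v))=2$.
We call the sets $L(v)$ {\it lines}, and we call $v$ an {\it outer node of} $L(v)$.

\begin{cla}\label{cla:line}
Every line $L$ is a union of atoms.
If it consists of $t$ atoms, then it has exactly $t-2$ outer nodes.
An atom is contained in $L$ if and only if it has positive weight to some outer node of $L$.
\end{cla}
\begin{proof}
Let $L=L(v)$.
If an atom $\alpha$ meets $L$, then $\sigma(L\cup\alpha)\leq 2+1-1$, so $\alpha\subset L$.
If $v'$ is outer and $N(v')\subset L$, then $L\subset L(v')$.
Hence $N(v)\subset L(v')$, and so $L(v')=L$.
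Thus the outer nodes of $L$ are exactly the outer nodes $v'$ with $N(v')\subset L$, and $\sigma(L)=2$ shows that there are $t-2$ of them.

An atom with positive weight to one of these nodes meets $L$, and so lies in $L$.
If an atom $\alpha\subset L$ had weight 0 to all of them, then $L\setminus\alpha$ would contain $N(v)$ and have $\sigma=1$, which is impossible.
\end{proof}

For an atom $\alpha$, let $n(\alpha)$ be the number of lines containing it.
By (\ref{eq:atom}) and Claim \ref{cla:line}, $n(\alpha)\geq1$.
We call $\alpha$ {\it private} if $n(\alpha)=1$, and {\it shared} otherwise.
For a line $L$, we define
\begin{itemize}
\item $n(L)$, the number of shared atoms in $L$;
\item $\eps(L)$, the sum of the excesses of the outer nodes and the private atoms of $L$;
\item $w(L)$, the total weight between the outer nodes of $L$ and the shared atoms.
\end{itemize}
By Claim \ref{cla:sigma}$(i)$, $s(L)\leq1$.
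Subtracting (\ref{eq:atom}) for each private atom of $L$ from the total weight of the outer nodes of $L$, and using Claim \ref{cla:line}, we obtain
\begin{equation}\label{eq:line}
n(L)\leq w(L)=5(n(L)-2)+7s(L)-\eps(L).
\end{equation}

We give each shared atom $\alpha$ and each line $L$ the {\it charge}
\[\mu(\alpha)=2n(\alpha)-4+\eps(\alpha),\qquad \mu(L)=2n(L)+2s(L)-8+\eps(L).\]

\begin{cla}\label{cla:total}
The sum of all charges is negative.
\end{cla}
\begin{proof}
Suppose that there are $n_1$ shared atoms, $n_2$ lines and $s$ small vertices.
Let $I=\sum_L n(L)$, which is also the sum of $n(\alpha)$ over the shared atoms.
Let $\eps_0$ be the total excess of the shared atoms and the lines, and let $\sigma_0$ be the value of $\sigma$ on the set of all points.

The number $\sigma_0$ equals the number of atoms minus the number of outer nodes.
So Claim \ref{cla:line} gives $\sigma_0=n_1-I+2n_2$.
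The sum of $w(L)$ over all lines equals the sum of (\ref{eq:atom}) over the shared atoms.
By (\ref{eq:line}), this gives
\[\eps_0=5I-10n_2-5n_1+7s=7s-5\sigma_0.\]
Hence the sum of all charges is
\[4I-4n_1-8n_2+2s+\eps_0=-4\sigma_0+2s+7s-5\sigma_0=9(s-\sigma_0),\]
which is negative by Claim \ref{cla:sigma}$(i)$.
\end{proof}

We call a line {\it negative} if its charge is negative.

\begin{cla}\label{cla:negative}
A negative line $L$ consists of three shared atoms and has exactly one outer node $y$.
Moreover, $y\in S$ and
\[\mu(L)=-\sum_{\alpha\subset L}\bigl(w(y,\alpha)-1\bigr).\]
\end{cla}
\begin{proof}
Since $\mu(L)<0$, we have $n(L)+s(L)\leq3$.
If equality holds, then $\mu(L)=\eps(L)-2$, so $\eps(L)\leq1$.
If $n(L)+s(L)\leq2$, then (\ref{eq:line}) forces $n(L)=s(L)=1$ and $\eps(L)\leq1$.
In either case, every big member in a private atom of $L$ is a single vertex.

Let $B$ consist of these single vertices and the small outer node of $L$, if there is one.
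Let $A$ consist of the outer nodes of $L$ lying in $S$ and the inner nodes of the private atoms of $L$.
An edge with both ends in $A$ would contribute 2 to $\eps(L)$, so there is none.
Therefore $X=A\cup B$ is a piece, of some type $(a,b,s(L))$.

Consider an edge between $S$ and a needy member whose corresponding point lies in a private atom of $L$.
Every node with positive weight to this point is an inner node of that atom or an outer node of $L$.
Hence the edge has one end in $A$ and the other in $B$, and it is not in $\partial X$.
This has two consequences.
\begin{itemize}
\item An edge of $\partial X$ at $A$ either is counted in $\eps(L)$, or is incident with an outer node of $L$ and corresponds to a point of a shared atom.
In the latter case it contributes 1 to $w(L)$.
\item An edge of $\partial X$ at $B$ is incident with the small node of $L$ and is a point of a shared atom.
It contributes 4 to $w(L)$.
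\end{itemize}
Thus $a+4b\leq w(L)+\eps(L)$.
By (\ref{eq:piece}) and (\ref{eq:line}),
\[\rho(X)\leq n(L)+s(L)-2\leq1.\]
By Lemma \ref{lem:piece}, $X$ is trivial, say $X=A=\{y\}$.
So $s(L)=0$, $n(L)=3$, and $y$ is the only outer node of $L$.
By Claim \ref{cla:line}, $L$ has just three atoms, and so it has no private atom.
Finally, $\mu(L)=\eps(y)-2$ and $\sum_{\alpha\subset L}w(y,\alpha)=5-\eps(y)$, which gives the formula.
\end{proof}

Let $L$ be a negative line with outer node $y$, and let $\alpha\subset L$ be an atom.
Since each of the three atoms of $L$ has positive weight to $y$, we have
\begin{equation}\label{eq:three}
1\leq w(y,\alpha)\leq 3-\eps(y).
\end{equation}

\begin{cla}\label{cla:mult}
In this situation, $w(y,\alpha)\leq\eps(\alpha)+1$.
\end{cla}
\begin{proof}
Put $m=w(y,\alpha)$, and suppose that $\eps(\alpha)\leq m-2$.
By (\ref{eq:three}), $\eps(\alpha)+\eps(y)\leq1$.
If $\alpha$ contains an edge-point, then some small node has weight at least 4 to $\alpha$.
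Small nodes are outer, so (\ref{eq:atom}) gives $5+\eps(\alpha)\geq4+m$, a contradiction.
Hence every point of $\alpha$ is a big member consisting of a single vertex.

Let $B$ be the set of these vertices, and let $A$ consist of $y$ and the inner nodes of $\alpha$.
Then $|A|=|B|$.
No edge has both ends in $A$, because $\eps(\alpha)+\eps(y)\leq1$.
So $A\cup B$ is a piece without a loop.
By (\ref{eq:piece}) and (\ref{eq:atom}), its type satisfies $a=b=5+\eps(\alpha)-m\leq3$.
This contradicts Lemma \ref{lem:balanced}.
\end{proof}

We now redistribute the charges.
For each negative line $L$ with outer node $y$, each atom $\alpha\subset L$ sends $w(y,\alpha)-1$ to $L$.
By Claim \ref{cla:negative}, every line ends with nonnegative charge.
We check that the same holds for every shared atom $\alpha$.

\medskip
\noindent{\bf Case 1.} $n(\alpha)\geq3$.

Each line containing $\alpha$ accounts for at least 1 of the total weight in (\ref{eq:atom}).
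So $\alpha$ sends at most
\[5+\eps(\alpha)-n(\alpha)\leq 2n(\alpha)-4+\eps(\alpha)=\mu(\alpha).\]

\medskip
\noindent{\bf Case 2.} $n(\alpha)=2$.

Here $\mu(\alpha)=\eps(\alpha)$.
If both lines containing $\alpha$ were negative, then (\ref{eq:atom}), (\ref{eq:three}) and Claim \ref{cla:mult} would give
\[5+\eps(\alpha)\leq 2\min\{3,\eps(\alpha)+1\}.\]
This fails both for $\eps(\alpha)\leq1$ and for $\eps(\alpha)\geq2$.
So $\alpha$ sends charge to at most one line, and by Claim \ref{cla:mult} it sends at most $\eps(\alpha)$.

\medskip
All final charges are therefore nonnegative, while their sum has not changed.
This contradicts Claim \ref{cla:total}, and Theorem \ref{thm:main} is proved. \qed

\section{Examples and applications}\label{sec:ex}

We first recall two known examples that show the limits of Theorem \ref{thm:main}.

Neither of the degrees 1 and 4 can be omitted, even for simple graphs.
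Let $H$ be the complement of $P_3\cup 2K_2$, where $P_3$ is the path on three vertices.
It has one vertex of degree 4 and six vertices of degree 5.
Take five copies of $H$, and join a new vertex to the vertex of degree 4 in each copy.
The resulting graph is 5-regular, and deleting the new vertex leaves five odd components.
So it has no 1-factor, and by complementation it has no 4-factor.

The statement does not extend to $\{1,r-1\}$-factors for $r\geq6$.
For even $r$, the graph $K_{r+1}$ has odd order and thus no spanning subgraph with all degrees odd.
For odd $r\geq7$, the construction of \cite{AR} takes the following form when loops and parallel edges are allowed.
Join a vertex $v$ to each of two vertices $u_1$ and $u_2$ by three edges, and put $(r-3)/2$ loops at each $u_i$.
Take two copies of this graph, and join the two copies of $v$ by $r-6$ edges.
A $\{1,r-1\}$-factor must contain one or two of the three edges between $v$ and $u_i$, for each $i$.
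Then the degree of $v$ in the factor lies between 2 and $r-2$, which is impossible.

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $(i)$, label the edges of a $\{1,4\}$-factor by 2 and all other edges by 1.
The sum at each vertex is 6 or 9.

For $(ii)$, first let $\mathcal{H}$ be a 5-uniform hypergraph of maximum degree at most 2.
Form a graph with two vertices $E'$ and $E''$ for each hyperedge $E$.
A vertex of $\mathcal{H}$ lying in two hyperedges $E_1$ and $E_2$ gives the edges $E_1'E_2'$ and $E_1''E_2''$.
A vertex lying in only one hyperedge $E$ gives the edge $E'E''$.
This graph is 5-regular, so it has a $\{1,4\}$-factor $F$.
Color a vertex of $\mathcal{H}$ red if its edge $E_1'E_2'$ or $E'E''$ lies in $F$, and blue otherwise.
Each hyperedge has one or four red vertices, so the coloring is conflict-free.

For $\Delta\geq3$ we use induction, as in \cite{AR}.
Take a maximal set $U$ of vertices no two of which lie in a common hyperedge.
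Delete $U$ and all hyperedges meeting it.
By the maximality of $U$, the remaining hypergraph has maximum degree at most $\Delta-1$, so it has a conflict-free coloring with $\Delta-1$ colors.
Give all vertices of $U$ one new color.
This color occurs exactly once in each deleted hyperedge.
\end{proof}

\end{document}
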